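\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\nn}{\notag\\}
\newcommand{\ve}{\varepsilon}
\newcommand{\FS}{F^{ABJM}_{S^3}}

\begin{document}

\begin{center}
{\Large\bf Existence and Classification of Holographic\\[4pt]
Monodromy Defects in ABJM and mABJM Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We classify the smooth, supersymmetric $AdS_2$ solutions of $D=4$ STU gauged supergravity coupled to a charged scalar that describe monodromy defects in mABJM theory, and in ABJM theory with a spatially dependent mass. Except when the scalars are constant, such solutions have been known only numerically. We reduce the BPS equations to one second order ODE that obeys a comparison principle, and prove that a solution exists if and only if an explicit cubic polynomial is positive on the positive half-line. There is then exactly one mABJM defect, and exactly one ABJM defect for each value of the mass. The classification contains new defects, present even without a conical singularity, in which the charged scalar winds around the bulk core. We compute their free energy, and show that the conformal weight of the ABJM defects increases strictly and without bound with the mass. The method also gives a necessary and sufficient condition for the existence of spindle solutions with a charged scalar.
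\end{abstract}

\tableofcontents

\section{Introduction}

Many observables of a supersymmetric holographic background can be computed without knowing the supergravity solution, using conserved charges or equivariant localization. These computations assume that the solution exists. Once charged scalars are active the BPS equations can rarely be integrated, and the assumption is usually tested numerically in examples. In this paper we settle the question analytically for superconformal monodromy defects of ABJM theory \cite{ABJM} and of mABJM theory, its $\mathcal N=2$ mass-deformed fixed point \cite{CPW,BKKS}.

These defects were studied by Arav, Gauntlett, Jiao, Roberts and Rosen \cite{AGJRR}, following an analysis of $d=4$ SCFTs in \cite{LS}. They depend on monodromy sources $g\mu^\alpha$ and on a parameter $n>0$, with a conical singularity on the boundary when $n\neq1$. In \cite{AGJRR} the free energy and conserved currents were expressed in terms of these data, and necessary conditions for existence were derived. The conditions confine the two flavour sources to a triangle, on either a ``main branch'' or a ``branch 2''. On the basis of numerical solutions for some values of $n$, it was argued that the main branch triangle is filled, and that each mABJM defect is the limit of a line of ABJM defects labelled by a mass source $\varphi_s\in(0,\infty)$. The range of existence on branch 2 was found only in minimal gauged supergravity.

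Since then the free energy of the STU defects, for which the charged scalar vanishes, has been recovered by localization \cite{BGJLS}. Defect entanglement entropies have been computed \cite{CLRR}, and STU defects with orbifold data in the bulk have been constructed in $D=5$ \cite{Roberts}. The work closest to ours concerns spindle solutions of the same BPS equations \cite{Suh,AGPRR}. In \cite{AGPRR}, following \cite{AGRR2}, the charged scalar is allowed to vanish at a pole, an idea that we borrow. It is stressed there that solving the algebraic conditions at the poles does not guarantee a solution, and existence is decided numerically. We know of no earlier existence or uniqueness proof for either defects or spindles with a varying charged scalar.

Our main result, stated in section \ref{sec:result}, is a necessary and sufficient algebraic condition for the existence of a defect solution with non-zero charged scalar, for all $n$ and all sources. When it holds, there is a unique mABJM defect and a unique ABJM defect for every $\varphi_s>0$, and the latter converges to the former as $\varphi_s\to\infty$. It has the following consequences.

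First, the picture proposed in \cite{AGJRR} for the main branch is correct for every $n>0$. Second, on branch 2 the triangle is filled for $n\le1/2$, partly filled for $1/2<n<1/\sqrt2$, and empty for $n\geq 1/\sqrt2$. Third, there are new families of smooth solutions, in which the charged scalar has a zero of integer order $r$ at the core, with $1\le r<n+1$. The $r=1$ family exists for all $n$. For $n=1$ it describes mABJM defects whose monodromy lies in a component of the flavour torus that does not contain the identity. Fourth, the conformal weight $h_D$, which is not fixed by conserved charges when $\varphi_s\ne0$, is a strictly increasing and unbounded function of $\varphi_s$.

The paper is organised as follows. Section \ref{sec:model} recalls the model. In section \ref{sec:ansatz} we reduce the BPS equations, impose regularity and state the result, which is proved in section \ref{sec:proof}. Section \ref{sec:obs} treats the free energy, the conformal weight and the end points of bulk RG flows, and section \ref{sec:disc} lists some open problems. Appendices \ref{app:core} and \ref{app:bdy} contain the analysis near the core and near the boundary. Appendix \ref{app:spindle} proves the existence criterion for spindles.

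\section{The supergravity model}\label{sec:model}

We work with the $U(1)^2$ invariant truncation \cite{BMP} of $SO(8)$ gauged supergravity, in the conventions of \cite{AGJRR}. Its solutions uplift on $S^7$ to $D=11$. The fields are a metric, four gauge fields $A^\alpha$, three real scalars $\lambda_i$ and a complex scalar $\zeta=\varphi e^{i\theta}$. Throughout, $\alpha=0,1,2,3$ and $i=1,2,3$. We define
\begin{gather}
X^0=e^{\lambda_1+\lambda_2+\lambda_3},\quad X^1=e^{\lambda_1-\lambda_2-\lambda_3},\quad
X^2=e^{-\lambda_1+\lambda_2-\lambda_3},\quad X^3=e^{-\lambda_1-\lambda_2+\lambda_3},\nn
q_\alpha=(1,-1,-1,-1),\qquad \sigma=\sinh^2\varphi,\qquad T=\tanh^2\varphi=\frac{\sigma}{1+\sigma}.
\end{gather}
The bosonic action is $\frac1{8\pi G}\int\sqrt{-g}\,\mathcal L$, with
\begin{align}
\mathcal L={}&\tfrac12R-(\partial\varphi)^2-\tfrac14\sinh^22\varphi\,(D\theta)^2-\sum_i(\partial\lambda_i)^2
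-\tfrac14\sum_\alpha (X^\alpha)^{-2}F^\alpha_{\mu\nu}F^{\alpha\mu\nu}\nn
&-\tfrac{g^2}2\Big[(\partial_\varphi W)^2+\sum_i(\partial_{\lambda_i}W)^2-3W^2\Big],
\end{align}
where $D\theta=d\theta-g\sum_\alpha q_\alpha A^\alpha$ and
\begin{equation}\label{W}
W=-\tfrac12\sum_\alpha(1-q_\alpha\sigma)X^\alpha .
\end{equation}
The Killing spinor couples to the one-form $Q=-g\sum_\alpha A^\alpha-\sigma D\theta$.

There are two supersymmetric $AdS_4$ vacua, both critical points of $W$. We write their radius as $\ell L$, with $L^2=1/(2g^2)$:
\begin{align}\label{vacua}
\text{ABJM}:&\qquad \sigma=0,\quad X^\alpha=1,\quad \ell=1,\nn
\text{mABJM}:&\qquad \sigma=\tfrac12,\quad X^0=3^{3/4},\quad X^i=3^{-1/4},\quad \ell=2/3^{3/4}.
\end{align}
The sphere free energies are $\FS=\frac{\pi L^2}{2G}=\frac{\sqrt2\pi}{3}N^{3/2}$ and $F^{mABJM}_{S^3}=\frac{4}{3\sqrt3}\FS$.

\section{$AdS_2$ ansatz}\label{sec:ansatz}

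We consider
\begin{equation}\label{ansatz}
ds^2=e^{2V}ds^2(AdS_2)+f^2dy^2+h^2dz^2,\qquad A^\alpha=a^\alpha dz,\qquad \theta=\bar\theta z,
\end{equation}
where $\Delta z=2\pi$, $\bar\theta$ is constant, and all other functions depend only on $y$.

By a \emph{defect solution} we mean a solution of the BPS equations below with two properties. First, $(y,z)$ parametrise $\mathbb R^2$, with $h>0$ away from the origin, and all fields are smooth at the origin, which we call the core. Second, as $y\to\infty$ the scalars tend to one of the vacua \eqref{vacua} and, in the gauge $f=\ell L/y$, we have $e^V/y\to1$ and $h/y\to n>0$. The monodromy sources are $g\mu^\alpha=\lim ga^\alpha$, in a gauge that is regular at the core. For ABJM asymptotics the mass source is $\varphi_s=\lim y\varphi$.

\subsection{BPS equations}

The Killing spinor is specified by an angle $\xi(y)$, a sign $\kappa=\pm1$ and a phase $e^{isz/2}$. The BPS equations were derived in \cite{Suh}, where it was also checked that they solve the equations of motion. In the form given in appendix A of \cite{AGJRR} they are
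\begin{gather}
f^{-1}\partial_y\xi=\frac{W}{L}\cos\xi+\kappa e^{-V},\qquad f^{-1}\partial_yV=\frac{W}{2L}\sin\xi,\qquad h=-ne^V\sin\xi,\nn
f^{-1}\partial_y\lambda_i=-\frac{\partial_{\lambda_i}W}{2L}\sin\xi,\qquad
f^{-1}\partial_y\varphi=-\frac{\partial_\varphi W}{2L\sin\xi},\nn
\partial_y(ga^\alpha)=-\frac{n}{2L}\partial_y\big(e^V\cos\xi\,X^\alpha\big),\label{bps}
\end{gather}
together with two constraints, the second of which applies when $\varphi\neq0$:
\begin{equation}\label{constraints}
s-Q_z=n\Big(\frac{W}{L}e^V\cos\xi+\kappa\Big),\qquad
D_z\theta=\frac nL e^V\cos\xi\,\frac{\partial_\varphi W}{\sinh2\varphi}.
\end{equation}
Away from the core $\sin\xi<0$. There $\varphi$ either vanishes identically, which gives the STU model, or has no zeros. Unless we say otherwise we take $\varphi>0$.

\subsection{Reduction to a single ODE}

We trade $(V,\lambda_i,\xi)$ for
\begin{equation}
x=\frac{\kappa}{L^2}e^{2V}\cos\xi,\qquad Y_\alpha=\frac{e^V}{LX^\alpha}>0 .
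\end{equation}
The equations for $\xi$ and $V$ give
\begin{equation}\label{dx}
f^{-1}\partial_yx=-\frac{e^V\sin\xi}{L^2}=\frac{h}{nL^2},
\end{equation}
an identity used in \cite{Suh} to compute the area of a spindle. Hence $x$ is a global radial coordinate on a defect solution, running from a value $x_0$ at the core to $+\infty$. From now on a prime denotes $d/dx$.

Since $\sum_i\partial_{\lambda_i}\log X^\alpha\,\partial_{\lambda_i}\log X^\beta$ equals $3$ for $\alpha=\beta$ and $-1$ otherwise, \eqref{W} implies
\begin{equation}
W+\sum_i\partial_{\lambda_i}\log X^\alpha\,\partial_{\lambda_i}W=-2(1-q_\alpha\sigma)X^\alpha .
\end{equation}
The equations for $V$ and $\lambda_i$ therefore become
\begin{equation}\label{dY}
Y_\alpha'=1-q_\alpha\sigma .
\end{equation}
These are solved in terms of one function $w(x)$, with $w'=1+\sigma$, and three constants $c_i$:
\begin{equation}\label{Yw}
Y_0=2x-w,\qquad Y_i=w+c_i .
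\end{equation}
The conserved charges of \cite{Suh,AGJRR} are $\mathcal E_{R_i}=-\kappa c_i/(2g)$. We next define the polynomials
\begin{equation}
p(w)=\prod_i(w+c_i),\qquad P(x,w)=\prod_\alpha Y_\alpha=(2x-w)p(w),\qquad H(x,w)=P-x^2,
\end{equation}
so that $e^{4V}=L^4P$ and $\sin^2\xi=H/P$. Using $\partial_\varphi W=\frac12\sinh2\varphi\sum_\alpha q_\alpha X^\alpha$, the equation for $\varphi$ closes the system:
\begin{equation}\label{ode}
w'=1+\sigma,\qquad (\log T)'=\Phi(x,w),\qquad
\Phi\equiv-\frac{H_w}{H}=\frac PH\sum_\alpha\frac{q_\alpha}{Y_\alpha}.
\end{equation}
Subscripts $x$ and $w$ denote partial derivatives. Equivalently $\sigma'=\sigma(1+\sigma)\Phi$, or
\begin{equation}\label{single}
w''=-w'(w'-1)\,\partial_w\log\big[(2x-w)p(w)-x^2\big].
\end{equation}
This ODE is regular in the domain $\mathcal D=\{(x,w):Y_\alpha>0,\ H>0\}$.

The change of variables is invertible on $\mathcal D$, so every solution of \eqref{single} in $\mathcal D$ with $w'\geq1$ gives a solution of \eqref{bps}:
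\begin{gather}
ds^2=L^2\sqrt P\Big[ds^2(AdS_2)+\frac{dx^2}{H}+\frac{H}{P}n^2dz^2\Big],\nn
X^\alpha=\frac{P^{1/4}}{Y_\alpha},\qquad \cosh^2\varphi=w',\qquad
ga^\alpha=\frac{\kappa n}{2}\Big(\delta_\alpha-\frac{x}{Y_\alpha}\Big).\label{fields}
\end{gather}
The $\delta_\alpha$ are integration constants. On substituting into \eqref{constraints} the $x$-dependent terms cancel, leaving
\begin{equation}\label{constraints2}
s=\kappa n\Big(1-\frac12\sum_\alpha\delta_\alpha\Big),\qquad \bar\theta=\frac{\kappa n}{2}\sum_\alpha q_\alpha\delta_\alpha .
\end{equation}
The straight lines with $w'=1$ are the known STU solutions (see e.g.\ \cite{FGS}).

\subsection{Boundary conditions for a regular core}\label{sec:core}

Let the core be at $(x_0,w_0)$, let $\rho$ be the proper distance from it, and set $t=x-x_0$. Smoothness requires $h=\rho+O(\rho^3)$, so \eqref{dx} gives $t=\rho^2/(2nL^2)+O(\rho^4)$. Since $H=\sqrt P\,h^2/(nL)^2$, we have $|x_0|=\sqrt P>0$ at the core, and
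\begin{equation}\label{Hcore}
H=\frac{2|x_0|}{n}\,t+O(t^2).
\end{equation}
We write $\ve=\mathrm{sign}(x_0)$. Regularity of the gauge fields fixes $\delta_\alpha=x_0/Y_\alpha(x_0)$. Then $P=x_0^2$ and \eqref{Yw} give
\begin{equation}\label{coredata}
x_0=\ve\sqrt{\delta_0\delta_1\delta_2\delta_3},\qquad w_0=x_0\Big(2-\frac1{\delta_0}\Big),\qquad
c_i=x_0\Big(\frac1{\delta_0}+\frac1{\delta_i}-2\Big),
\end{equation}
and at the core
\begin{equation}\label{dH}
H_w=-x_0\sum_\alpha q_\alpha\delta_\alpha,\qquad H_x+H_w=x_0\Big(\sum_\alpha\delta_\alpha-2\Big).
\end{equation}

From \eqref{Hcore} and \eqref{dH} we get $\Phi=r/t+O(1)$, where $r\equiv\frac{\ve n}{2}\sum_\alpha q_\alpha\delta_\alpha$. As $T$ is bounded, \eqref{ode} implies $r\geq0$ and
\begin{equation}\label{bdef}
\lim_{t\to0}\,\sigma/t^r=b
\end{equation}
for some $b>0$. Thus $\varphi\sim\rho^r$. By \eqref{constraints2} we have $\bar\theta=\kappa\ve r$, so $r$ is an integer. Only $r=0$ was considered in \cite{AGJRR}.

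The product $\sigma H_w$ vanishes at the core for every $r$, so $H'=H_x+H_w$ there. Comparing \eqref{Hcore} with \eqref{dH} gives $\sum_\alpha\delta_\alpha=2+2\ve/n$, and hence $s=-\kappa\ve$. So $\ve=+1$ is the main branch of \cite{AGJRR} and $\ve=-1$ is branch 2. In summary,
\begin{equation}\label{adm}
\delta_0=1+\frac{\ve(1+r)}{n},\qquad \sum_i\delta_i=1+\frac{\ve(1-r)}{n},\qquad \ve\delta_\alpha>0,\qquad r\in\mathbb Z_{\geq0}.
\end{equation}
We call such data $(n,\ve,r,\delta_\alpha)$ \emph{admissible}. For fixed $(n,\ve,r)$ the $\delta_i$ range over an open triangle. It is non-empty precisely when
\begin{equation}
\text{main branch:}\quad r<n+1,\qquad\qquad \text{branch 2:}\quad r=0,\quad n<1 .
\end{equation}

The converse is shown in appendix \ref{app:core}. For admissible data and any $b\geq0$, there is a unique local solution of \eqref{single} that leaves $(x_0,w_0)$ and obeys \eqref{bdef}. It is smooth at the core and depends continuously on $b$. We refer to its maximal continuation in $\mathcal D$ as ``the solution $b$''. The solution $b=0$ is the STU line $w=w_0+t$.

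\subsection{Monodromy sources and the space of solutions}\label{sec:result}

If $\sigma\to\sigma_\infty$ as $x\to\infty$, then \eqref{dY} gives $Y_\alpha/x\to1-q_\alpha\sigma_\infty$. Therefore
\begin{equation}\label{sources}
g\mu^\alpha=\frac{\kappa n}{2}(\delta_\alpha-\delta^\infty_\alpha),\qquad
\delta_\alpha^\infty=\begin{cases}(1,1,1,1)&\text{ABJM},\\ (2,\frac23,\frac23,\frac23)&\text{mABJM}.\end{cases}
\end{equation}
For given asymptotics, $\kappa$ and $n$, specifying the sources is thus the same as specifying the core data. The R-symmetry source is $g\mu_R\equiv\sum_\alpha g\mu^\alpha=\kappa(\ve-n)$. The source $g\mu_B\equiv\sum_\alpha q_\alpha g\mu^\alpha$ equals $\kappa(n+\ve r)$ for ABJM and $\kappa\ve r$ for mABJM. In both cases the flavour sources are $g\mu_{F_1}=\frac{\kappa n}2(\delta_1-\delta_2)$ and $g\mu_{F_2}=\frac{\kappa n}2(\delta_2-\delta_3)$. For $r=0$, admissibility reproduces the necessary conditions of \cite{AGJRR}.

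Let $e_k$ be the elementary symmetric polynomials, and put $\nu_i=\delta_i/\delta_0$. To admissible data we associate the cubic
\begin{equation}\label{cubic}
\mathcal C(\tau)=\begin{cases}
\frac2n+\big(e_2(\delta_\alpha)-1\big)\tau+e_3(\delta_\alpha)\tau^2+e_4(\delta_\alpha)\tau^3,&\ve=+1,\\[4pt]
1+(1-2n)\tau+(1-n)^2\big(e_2(\nu_i)\tau^2+e_3(\nu_i)\tau^3\big),&\ve=-1.
\end{cases}
\end{equation}

\medskip\noindent{\bf Main result.} {\it Fix $\kappa$ and admissible data. A defect solution with $\varphi\not\equiv0$ and these data exists if and only if
\begin{equation}\label{crit}
\mathcal C(\tau)>0\quad\text{for all }\tau>0 .
\end{equation}
When \eqref{crit} holds, the complete list of such solutions is:
\begin{itemize}
\item[(i)] exactly one with mABJM asymptotics;
\item[(ii)] exactly one with ABJM asymptotics for each $\varphi_s\in(0,\infty)$.
\end{itemize}
At each $x>x_0$, the value of $\varphi$ in (ii) is continuous and strictly increasing in $\varphi_s$. As $\varphi_s\to\infty$ the solutions (ii) converge to (i) on bounded ranges of $x$.}

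\section{Existence and uniqueness}\label{sec:proof}

The proof is an overshoot--undershoot argument in $b$, of the type familiar from \cite{Coleman}. What makes it work here, and also gives uniqueness, is that $\Phi$ is monotonic in $w$.

\subsection{Necessity of the condition}\label{sec:nec}

Substituting \eqref{coredata} and \eqref{adm} into $H$ and $p$ gives
\begin{align}
\ve=+1:&\qquad H(x_0+x_0\tau,\,w_0+x_0\tau)=x_0^2\Big[\prod_\alpha(1+\delta_\alpha\tau)-(1+\tau)^2\Big]=x_0^2\,\tau\,\mathcal C(\tau),\nn
\ve=-1:&\qquad p(w)-w=\frac{|x_0|}{n(1-n)}\,\mathcal C(\tau)\quad\text{at}\quad w=w_0+\frac{x_0}{\delta_0}\tau .\label{meaning}
\end{align}
On the main branch, \eqref{crit} thus says that the STU line $b=0$ stays in $\mathcal D$ for all $x>x_0$. On branch 2 it says that $p(w)>w$ for all $w>w_0$.

Let $u=w-x$, so that $u'=\sigma$. Then $Y_0=w-2u$ and
\begin{equation}\label{Hu}
H=(w-2u)\big(p(w)-w\big)-u^2 .
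\end{equation}
Along a defect solution $w$ takes every value in $(w_0,\infty)$, with $H>0$ and $Y_0>0$. Hence $p(w)>w$ for all $w>w_0$, which is \eqref{crit} on branch 2. On the main branch $\delta_0>1$, so $u>u_0=x_0(1-1/\delta_0)>0$. Replacing $u$ by $u_0$ at fixed $w$ then increases \eqref{Hu}. So $H>0$ on the STU line, which is \eqref{crit}.

\subsection{Monotonicity properties}\label{sec:mono}

This subsection does not assume \eqref{crit}. At fixed $x$, $\log P$ is strictly concave in $w$ on the interval where all $Y_\alpha>0$. Thus $P$ has a unique maximum $w_*(x)$ there, and each fixed-$x$ slice of $\mathcal D$ is either empty or an interval containing $w_*(x)$. In $\mathcal D$ the function $\Phi$ has the sign of
\begin{equation}
v\equiv w-w_*(x).
\end{equation}
By \eqref{dH}, $v(x_0)=0$ if $r=0$ and $v(x_0)>0$ if $r\geq1$.

With $S_k=\sum_iY_i^{-k}$, the curve $w=w_*(x)$ is given by $2x=w+1/S_1$. Along it $2\,dx/dw=1+S_2/S_1^2$ and $d^2x/dw^2=(S_2^2-S_1S_3)/S_1^3$. The Cauchy--Schwarz inequality then gives
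\begin{equation}\label{ridge}
1<w_*'\leq\tfrac32,\qquad w_*''\geq0 .
\end{equation}
Expanding $1/S_1$ at large $w$ shows that $w_*'=\frac32+O(x^{-2})$ and $w_*''=O(x^{-3})$.

\paragraph{Comparison.} From $P_{ww}=P_w^2/P-P\sum_\alpha Y_\alpha^{-2}$ we find that, throughout $\mathcal D$,
\begin{equation}\label{key}
\Phi_w=\frac{x^2P_w^2}{PH^2}+\frac PH\sum_\alpha\frac1{Y_\alpha^2}>0 .
\end{equation}
Take $b>\tilde b>0$. As $t\to0$ the ratio $T_b/T_{\tilde b}$ tends to a constant greater than one, which is $b/\tilde b$ when $r\geq1$. While $T_b>T_{\tilde b}$, the difference $w_b-w_{\tilde b}$ is positive and increasing. By \eqref{ode} and \eqref{key} the ratio is then increasing too, so it can never return to one. Wherever both solutions exist, therefore,
\begin{equation}\label{comp}
w_b-w_{\tilde b}>0\ \text{ and }\ T_b/T_{\tilde b}>1,\quad\text{and both are strictly increasing in }x.
\end{equation}

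\paragraph{Undershooting and overshooting.} Define
\begin{equation}
\mathcal U=\{b>0:\ v<0\text{ somewhere}\},\qquad \mathcal O=\{b>0:\ \sigma>\tfrac12\text{ somewhere}\}.
\end{equation}
Both sets are open, by continuous dependence on $b$.

Where $v<0$ we have $\sigma'<0$, and so $v''=\sigma'-w_*''<0$. Since $v(x_0)\geq0$, an interval on which $v<0$ begins at a point with $v=0$ and $v'\leq0$. From then on $v$ and $v'$ are negative and decreasing, $\sigma$ is decreasing, and $\sigma<w_*'-1\le\frac12$.

At a point with $\sigma>\frac12$ we must therefore have $v\geq0$, and \eqref{ridge} gives $v'>0$. From then on $v$ is positive and $\sigma$ is increasing. It follows that $\mathcal U$ and $\mathcal O$ are disjoint. It also follows that no $b\in\mathcal O$ gives a defect solution, since $\sigma$ cannot tend to $0$ or $\frac12$.

\paragraph{How a solution can end.} Suppose that a solution $b>0$ has $\sigma\le\frac12$ and cannot be continued past some finite $x_1$. By \eqref{dY}, $\frac12\le Y_\alpha'\le\frac32$, so $(x,w)$ converges to a point with $Y_\alpha>0$. We must have $H=0$ there, since otherwise the ODE is regular. As $H'$ is bounded, $\int^{x_1}dx/H$ diverges. If $v(x_1)\neq0$, then $H_w\ne0$ at the end point, and \eqref{ode} shows that $\log T$ diverges with the sign of $v(x_1)$. Since $T<1$, only two possibilities remain:
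\begin{equation}\label{end}
\text{(a)}\ \ v(x_1)=0\ \text{ and }\ H(x_1,w_*(x_1))=0,\qquad\quad
\text{(b)}\ \ v(x_1)<0\ \text{ and }\ \sigma\to0 .
\end{equation}

\subsection{mABJM case}\label{sec:mabjm}

We now assume \eqref{crit}. We first show that
\begin{equation}\label{R}
H(x,w_*(x))>0\quad\text{for all }x>x_0,
\end{equation}
which excludes case (a) of \eqref{end}. It is enough to find one point of $\mathcal D$ at each $x>x_0$. On the main branch the STU line provides it. On branch 2 the STU line does so for $x_0<x\leq0$, because $P$ increases along it while $x^2$ decreases. For $x>0$ we take $w=x$. Here $Y_\alpha>0$, since $c_i>0$ by \eqref{coredata}, and $H=x(p(x)-x)>0$, since $x>0>w_0$.

Next, all small $b$ lie in $\mathcal U$. For $r=0$ we have $v(x_0)=0$ and $v'(x_0)=1+b-w_*'(x_0)$, which is negative for small $b$ by \eqref{ridge}. For $r\geq1$ we are on the main branch. The solution $b=0$ then exists for all $x$ and has $v\to-\infty$, and the claim follows by continuity.

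Similarly, all large $b$ lie in $\mathcal O$. For $r=0$ any $b>\frac12$ will do. For $r\ge1$, choose $0<t_1<2v(x_0)$ such that the solution $b=1$ exists at $x_0+t_1$. Every solution has $v'\geq-\frac12$, and hence $v>0$ for $t\le t_1$. If $b>1$ and $b\notin\mathcal O$, then \eqref{end} shows that the solution reaches $x_0+t_1$. There \eqref{comp} gives $\frac13\geq T_b\geq b\,T_{b=1}$, which bounds $b$.

The half-line is not a disjoint union of two non-empty open sets, so there is some $b_c>0$ outside $\mathcal U\cup\mathcal O$. This solution has $v\geq0$ and $\sigma\leq\frac12$, and by \eqref{end} and \eqref{R} it exists for all $x>x_0$. As $v\geq0$, $\sigma$ is non-decreasing and has a limit $\sigma_\infty\le\frac12$. Then $v'\to\sigma_\infty-\frac12$, and $v\geq0$ forces $\sigma_\infty=\frac12$. Hence $Y_0/x\to\frac12$ and $Y_i/x\to\frac32$, and the scalars in \eqref{fields} tend to their mABJM values. The fall-off of the fields is established in appendix \ref{app:bdy}.

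Two different values of $b$ cannot both have $\sigma\to\frac12$, because the ratio in \eqref{comp} would then tend to one. So $b_c$ is unique, which proves (i), and
\begin{equation}
\mathcal U=(0,b_c),\qquad \mathcal O=(b_c,\infty).
\end{equation}

For $r=0$ the argument also bounds the core value of $\varphi$, since $w_*'(x_0)-1\le b_c\le\frac12$:
\begin{equation}
\frac{\delta_0^2-\sum_i\delta_i^2}{\delta_0^2+\sum_i\delta_i^2}\leq\sinh^2\varphi_{\rm core}\leq\frac12 .
\end{equation}
The numerical example in \cite{AGJRR} has $\delta_\alpha=(2,\frac{19}{15},\frac1{15},\frac23)$, for which the lower bound is $\frac{73}{227}\approx0.322$. The value $\varphi_{\rm core}=0.54607$ reported there corresponds to $\sinh^2\varphi_{\rm core}\approx0.329$.

\subsection{ABJM case, $\varphi\neq0$}\label{sec:abjm}

Let $\mathcal B$ be the set of $b\in(0,b_c)$ whose solution exists for all $x>x_0$. Any other $b\in(0,b_c)$ ends as in case (b) of \eqref{end}, and is not a defect solution.

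For $b\in\mathcal B$, $\sigma$ eventually decreases to a limit $\sigma_\infty<\frac12$. Then $Y_\alpha/x\to1-q_\alpha\sigma_\infty$ and $H/P\to1$, so
\begin{equation}
x\,\Phi\to\frac{4\sigma_\infty-2}{1-\sigma_\infty^2}<0 .
\end{equation}
By \eqref{ode} this forces $\sigma_\infty=0$. So $x\Phi\to-2$, and $\sigma=O(x^{-3/2})$ is integrable. It follows that $Y_\alpha=x+O(1)$ and $\Phi=-2/x+O(x^{-2})$. Integrating \eqref{ode} again, the limit
\begin{equation}\label{phis}
\varphi_s^2=L^2\lim_{x\to\infty}x^2\,T
\end{equation}
is finite and non-zero. Thus $\mathcal B$ is exactly the set of ABJM defect solutions with $\varphi\not\equiv0$.

We now show that $\mathcal B=(b_-,b_c)$ for some $0\le b_-<b_c$. Suppose that a solution with $b\le b_c$ satisfies, at one point,
\begin{equation}\label{escape}
x>16,\qquad Y_\alpha>x/4\quad\text{for all }\alpha .
\end{equation}
These inequalities persist, because $Y_\alpha'\geq\frac12$. They imply $H>x^4/256-x^2>0$, so the solution exists for all $x$. Every $b\in\mathcal B$ satisfies \eqref{escape} at large $x$, and so does $b_c$. Since \eqref{escape} is an open condition, $\mathcal B$ is open and contains all $b$ slightly below $b_c$. Finally, if $\tilde b\in\mathcal B$ and $\tilde b<b<b_c$, then $T_b>T_{\tilde b}$ excludes case (b) of \eqref{end}, so $b\in\mathcal B$.

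It remains to show that $b\mapsto\varphi_s$ is a bijection from $\mathcal B$ to $(0,\infty)$. For $b>\tilde b$ in $\mathcal B$, \eqref{comp} and \eqref{phis} give
\begin{equation}\label{ratio}
1<\frac{T_b(x)}{T_{\tilde b}(x)}<\frac{\varphi_s(b)^2}{\varphi_s(\tilde b)^2}\qquad\text{for all }x>x_0 .
\end{equation}
So $\varphi_s$ is strictly increasing. For continuity, fix $x_1>\max(x_0,0)$ and write
\begin{equation}
\log(\varphi_s^2/L^2)=\log\big(x_1^2T(x_1)\big)+\int_{x_1}^\infty(\Phi+2/x)\,dx .
\end{equation}
As $b$ ranges over a compact interval in $\mathcal B$, the integrand lies between its values for the two end points, by \eqref{key} and \eqref{comp}. Both are integrable, so dominated convergence applies.

Suppose that $\varphi_s$ stayed bounded as $b\to b_c$. Taking this limit in \eqref{ratio} would give $T_{b_c}\leq C\,T_{\tilde b}$ for all $x$, with $C$ a constant. This is impossible, since $T_{b_c}\to\frac13$ and $T_{\tilde b}\to0$.

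Suppose that $\varphi_s$ stayed bounded away from zero as $\tilde b\to b_-$. Then \eqref{ratio} would give $T_{b_-}\geq C\,T_b$, with $C>0$, wherever the solution $b_-$ exists. If $b_-=0$ this is false, because $T_{b_-}\equiv0$. If $b_->0$ it is also false, because $b_-\notin\mathcal B$ and so $T_{b_-}\to0$ at a finite value of $x$.

This proves (ii). The last two statements of the main result follow from \eqref{comp} and continuous dependence on $b$, since $\varphi_s\to\infty$ is the limit $b\to b_c$. The proof is complete.

When the STU line stays in $\mathcal D$, as it does on the main branch, it satisfies \eqref{escape} at large $x$. In that case $b_-=0$, and the family tends to an STU defect as $\varphi_s\to0$.

\subsection{The allowed monodromy sources}\label{sec:allowed}

\paragraph{Main branch.} From \eqref{adm},
\begin{equation}
e_2(\delta_\alpha)-1>\delta_0\sum_i\delta_i-1=\frac{2n+1-r^2}{n^2}.
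\end{equation}
If $r^2\leq2n+1$, all coefficients of $\mathcal C$ are positive and the whole triangle is realised. In particular this is so for $r=0$ and $r=1$, for every $n>0$. If $r^2>2n+1$, then \eqref{crit} fails near the corners of the triangle, where $e_3,e_4\to0$ and $e_2-1$ has a negative limit.

\paragraph{Branch 2.} Here $\nu_i>0$ and $\sum_i\nu_i=1$. For $n\leq\frac12$ no coefficient of $\mathcal C$ is negative and the whole triangle is realised. For $n>\frac12$, \eqref{crit} fails near the corners. At fixed $\tau>0$, $\mathcal C$ is strictly decreasing in $n\in(0,1)$ and is largest at $\nu_i=\frac13$. For $\nu_i=\frac13$ and $n=1/\sqrt2$ it has a double root at $\tau=3\sqrt2$, and its third root is negative. Hence branch 2 solutions with $\varphi\not\equiv0$ exist if and only if $n<1/\sqrt2$. The bound found in \cite{AGJRR} for minimal gauged supergravity thus holds for arbitrary flavour sources.

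On this branch the line of ABJM defects need not start from an STU defect. Take $n=\frac7{10}$ and $\nu_i=\frac13$, so that \eqref{crit} holds and $|\delta_\alpha|=(\frac37,\frac17,\frac17,\frac17)$. At $t=7|x_0|$ on the STU line we have $H/x_0^2=4\cdot2^3-6^2<0$. So there is a defect solution for every $\varphi_s>0$, but none for $\varphi_s=0$.

\paragraph{No conical singularity.} For $n=1$ we must have $\ve=+1$ and $r\in\{0,1\}$. The complete list of mABJM defect solutions is then
\begin{align}\label{n1}
r=0:&\qquad \kappa g\mu^0=0,\qquad \textstyle\sum_i\kappa g\mu^i=0,\qquad\ \ \kappa g\mu^i>-\tfrac13,\nn
r=1:&\qquad \kappa g\mu^0=\tfrac12,\qquad \textstyle\sum_i\kappa g\mu^i=-\tfrac12,\qquad \kappa g\mu^i>-\tfrac13 .
\end{align}
The second family is new. To see that it is not the first in another gauge, consider the holonomies $U_\alpha=e^{2\pi ig\mu^\alpha}$, which define an element of $U(1)^4\subset SO(8)$. The elements that leave $\zeta$ invariant and have trivial R-symmetry holonomy obey $U_0=U_1U_2U_3$ and $U_0U_1U_2U_3=1$. They form a group with two components, $U_0=\pm1$, and the solutions \eqref{n1} have $U_0=(-1)^r$.

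\section{The partition function and conformal weight}\label{sec:obs}

We use the renormalisation scheme of \cite{AGJRR}. Near the boundary $\bar\theta$ can be removed by a gauge transformation linear in $z$. The expressions for one-point functions derived there therefore hold for all $r$.

\subsection{Partition function}

In appendix \ref{app:bdy} we show that, for both kinds of asymptotics and all $r$, the Euclidean on-shell action is
\begin{equation}\label{I}
I=n\,x_0\,\FS=\ve n\sqrt{\delta_0\delta_1\delta_2\delta_3}\;\FS .
\end{equation}
For $r=0$, and for the STU model, this is the formula of \cite{AGJRR}. In each of the new families, too, $I$ is independent of $\varphi_s$ and equals the action of the limiting mABJM defect.

\subsection{Conformal weight}

For mABJM asymptotics the results of \cite{AGJRR} give $h_D=-\frac{\kappa g}{6\pi}\FS\sum_i\mathcal E_{R_i}$. Thus
\begin{equation}\label{hm}
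h_D^{mABJM}=\frac{\FS}{12\pi}\sum_ic_i ,
\end{equation}
with $c_i$ as in \eqref{coredata}. For example, the $SU(3)$ invariant defect with $n=r=1$ has $\delta_\alpha=(3,\frac13,\frac13,\frac13)$, $x_0=\frac13$ and $c_i=\frac49$. It therefore has
\begin{equation}
I=\frac{\sqrt3}{4}F^{mABJM}_{S^3},\qquad h_D=\frac{\sqrt3}{12\pi}F^{mABJM}_{S^3}.
\end{equation}

For ABJM asymptotics, write $a^\alpha=\mu^\alpha+j^\alpha/y+\dots$. Then $\langle J^\alpha\rangle=j^\alpha/(8\pi GgL)$ and $h_D=\frac{\pi}{2\kappa n}\sum_\alpha\langle J^\alpha\rangle$ \cite{AGJRR}. From \eqref{fields}, $gj^\alpha=\frac{\kappa nL}{2}\lim(Y_\alpha-x)$. Since $\sum_\alpha(Y_\alpha-x)=2u+\sum_ic_i$ and $u'=\sigma$, we obtain the sum rule
\begin{equation}\label{hA}
h_D^{ABJM}(\varphi_s)=\frac{\FS}{8\pi}\bigg[x_0\sum_\alpha\Big(\frac1{\delta_\alpha}-1\Big)+2\int_{x_0}^\infty\sinh^2\varphi\,dx\bigg].
\end{equation}
The first term is the STU value. By the main result the integrand is strictly increasing in $\varphi_s$, and hence so is $h_D$. The STU value is non-negative for $n\geq1$ \cite{AGJRR}, so in that range $h_D>0$ for all $\varphi_s>0$.

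As $\varphi_s\to\infty$ the integrand increases to its mABJM profile, which tends to $\frac12$ at large $x$. By monotone convergence $h_D^{ABJM}\to\infty$. So in this scheme $h_D$ does not approach the finite value \eqref{hm}, even though the bulk solutions converge.

\subsection{End points of RG flows from ABJM to mABJM}

It was proposed in \cite{AGJRR} that a homogeneous mass drives an STU defect with $g\mu_B=0$ to the mABJM defect with the same sources, when both exist. Consider any main branch mABJM defect with $r=0$. By \eqref{sources} the corresponding STU data are $\delta^{UV}_0=1/n$ and $\delta^{UV}_i=\delta_i+\frac13$.

We have $e_1(\delta_i^{UV})=2+\frac1n>2$ and $e_2(\delta^{UV}_i)>\frac23(1+\frac1n)+\frac13>1$. So $\prod_\alpha(1+\delta^{UV}_\alpha\tau)>(1+\tau)^2$ for $\tau>0$ and, as in \eqref{meaning}, the STU line stays in $\mathcal D$. Both end points therefore exist throughout the triangle for every $n$, as was expected in \cite{AGJRR}.

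The function $\log[\delta/(\delta+\frac13)]$ is strictly concave, and $\sum_i\delta_i=1+\frac1n$. So \eqref{I} gives
\begin{equation}
\Big(\frac{I^{mABJM}}{I^{ABJM}}\Big)^2=(n+1)\prod_i\frac{\delta_i}{\delta_i+\frac13}\leq\frac{(n+1)^4}{(2n+1)^3},
\end{equation}
with equality only for vanishing flavour sources. Now $(n+1)^4-(2n+1)^3=n(n^3-4n^2-6n-2)$. Hence $I^{mABJM}<I^{ABJM}$ for all flavour sources if and only if $n<n_c$, where $n_c\approx5.22$ is the positive root of this cubic. This replaces the threshold $n=4$ that was inferred from plots in \cite{AGJRR}.

\section{Discussion}\label{sec:disc}

We have determined all smooth BPS defect solutions of the form \eqref{ansatz} with non-zero charged scalar in this model. The classification is confined to that ansatz and truncation. It does not exclude other $D=11$ saddles with the same boundary data.

Appendix \ref{app:spindle} applies the same method to spindles. It shows that one inequality on the pole data decides existence. It also shows that these solutions are always in the anti-twist class, and that the charged scalar vanishes at no more than one pole, as was observed in \cite{AGPRR}. That paper gives evidence that a solution exists precisely when the STU spindle with the same fluxes has a relevant mode. We have not shown that this condition is equivalent to ours, but the comparison no longer requires solving the non-linear BPS equations.

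Several questions remain. It would be interesting to find a field theory description of the $r\geq1$ defects, and of the bound $r<n+1$. We have established that the end points of the proposed bulk RG flows exist, but the flows themselves obey PDEs and we have not constructed them. Finally, the $D=5$ equations of \cite{LS,AGRR2} have a similar structure, and it is natural to look for an analogue of \eqref{single} there.

\appendix

\section{Solutions near the core}\label{app:core}

Fix admissible data. At $(x_0,w_0)$ we have $H=0$, $H_x+H_w\equiv H_1\neq0$ and $H_w=-rH_1$. Set
\begin{equation}
\sigma=t^r\hat\sigma,\qquad w=w_0+t+t^{r+1}\hat u .
\end{equation}
Then $H=t\hat H(t,\hat u)$ for a polynomial $\hat H$ with $\hat H(0,\hat u)=H_1$. For $r=0$ this uses $H_w=0$ at the core. The equation $\sigma'=\sigma(1+\sigma)\Phi$ becomes
\begin{equation}
\hat\sigma'=\Psi(t,\hat\sigma,\hat u)\equiv-\frac{\hat\sigma}{t}\Big[(1+t^r\hat\sigma)\frac{H_w}{\hat H}+r\Big].
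\end{equation}
The bracket vanishes identically at $t=0$. So, for $(\hat\sigma,\hat u)$ in any bounded set, $\Psi$ is holomorphic for small $|t|$. Solving \eqref{single} with $w\to w_0$ and \eqref{bdef} is equivalent to solving
\begin{equation}
\hat\sigma(t)=b+\int_0^t\Psi\big(t',\hat\sigma(t'),\hat u(t')\big)dt',\qquad
\hat u(t)=\int_0^1\chi^r\,\hat\sigma(\chi t)\,d\chi .
\end{equation}
The map $\hat\sigma\mapsto\hat u$ has norm at most one in the supremum norm. For small $t_1$ the first equation is therefore a fixed point problem for a contraction on the ball $\|\hat\sigma-b\|\leq1$, uniformly for bounded $b\geq0$. This holds both for continuous functions on $[0,t_1]$ and for bounded holomorphic functions on $|t|<t_1$. So there is a unique solution, which is analytic in $t$ and continuous in $b$. Away from the core, continuous dependence is the standard result for a regular ODE.

Since $H_1=2|x_0|/n$, \eqref{fields} shows that $t$ is an analytic function of $\rho^2$ and that $h/\rho\to1$. Then $V$, $\lambda_i$, $h/\rho$ and $a^\alpha/\rho^2$ are analytic in $\rho^2$, and $\zeta$ is $(\rho e^{i\kappa\ve z})^r$ times such a function. All bosonic fields are thus smooth on $\mathbb R^2$. The Killing spinor is smooth when $s=-\cos\xi$ at the core \cite{AGJRR}, and both sides equal $-\kappa\ve$.

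\section{The $AdS_4$ boundary}\label{app:bdy}

\subsection{Fall-off of the fields}

We claim that all solutions in the main result obey
\begin{equation}\label{fall}
\sigma=\sigma_\infty+O(x^{-2}),\qquad Y_\alpha=(1-q_\alpha\sigma_\infty)x+\text{constant}+O(x^{-1}).
\end{equation}
The second estimate follows from the first and \eqref{dY}. For ABJM asymptotics the first is \eqref{phis}.

For the solution $b_c$ we have $v\geq0$ and $v'\leq\frac32-w_*'=O(x^{-2})$, so $v$ is bounded. By \eqref{key}, $x^2\Phi_w\to\frac{16}3$ uniformly between $w_*$ and $w$. Since $\sigma(1+\sigma)\to\frac34$, we can write $\sigma'=k(x)v/x^2$ with $k\to4$. Choose $x_1>0$ and $C$ so that $v(x_1)\le C/x_1$ and, for $x\geq x_1$,
\begin{equation}
k\geq3,\qquad v''-\frac{k}{x^2}v=-w_*''\geq-\frac{C}{x^3}.
\end{equation}
For any $\eta>0$ the function $\psi=v-C/x-\eta x$ obeys $\psi''-k\psi/x^2>0$, so it has no positive local maximum. It is negative at $x_1$ and at large $x$, and hence $\psi\leq0$. Letting $\eta\to0$ gives $v\leq C/x$. Then $\sigma'=O(x^{-3})$, which proves \eqref{fall}.

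Setting $\Gamma=P^{1/4}=e^V/L$, we get $\ell\,\Gamma=x+O(1)$ and $H/P=1+O(x^{-2})$. So the metric \eqref{fields} has the required $AdS_4$ form, and the scalars approach the vacuum as $O(1/y)$. In the mABJM case this rules out sources for the scalar operators of dimension $\frac12(1+\sqrt{17})$ and $\frac12(5+\sqrt{17})$. Also $D_z\theta=\frac{\kappa n}{2}\sum_\alpha q_\alpha x/Y_\alpha\to0$, so the massive vector is not sourced. The sources for the dimension one operators vanish by the BPS equations \cite{AGJRR}.

\subsection{On-shell action}

The boundary action of \cite{AGJRR} is $\frac1{8\pi G}\int\sqrt{-\gamma}\,[\mathrm{Tr}K+W/L-\frac{\ell L}{2}R(\gamma)]$. Their further boundary terms vanish when the sources just mentioned do. They also show that the on-shell bulk action is $\frac{\mathrm{Vol}(AdS_2)}{4G}[-e^{2V}hf^{-1}\partial_yV-\int fh\,dy]$, with the first term evaluated at the cut-off. Using \eqref{dx} and $R(\gamma)=-2e^{-2V}$, the total is
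\begin{gather}
S=\frac{\mathrm{Vol}(AdS_2)}{4G}\,nL^2\Big(x_0+\lim_{x\to\infty}B\Big),\nn
nL^2B=-nL^2x+e^{2V}h\Big[f^{-1}\partial_y(V+\log h)+\frac WL\Big]+\ell Lh .
\end{gather}
The BPS equations give $f^{-1}\partial_y(V+\log h)=(\kappa e^{-V}\cos\xi+W/L)/\sin\xi$, and so
\begin{equation}
B=-2x-W\Gamma^3\big(1-|\sin\xi|\big)+\ell\,\Gamma|\sin\xi| .
\end{equation}
We have $1-|\sin\xi|=x^2/(2\Gamma^4)+O(x^{-4})$. The vacuum is a critical point of $W$, so \eqref{fall} gives $W=-2/\ell+O(x^{-2})$. Hence
\begin{equation}
B=\frac{(\ell\,\Gamma-x)^2}{\ell\,\Gamma}+O(x^{-1})\to0 .
\end{equation}
Continuing to $H^2$, with regulated volume $-2\pi$ and $I=-S$, gives \eqref{I}.

\section{Spindle solutions}\label{app:spindle}

For a spindle, $x$ ranges over an interval $[x_0,x_1]$, with orbifold points of order $n_0$ and $n_1$ at the ends. The analysis of section \ref{sec:core} applies on the local covering space of each pole, with $n$ replaced by $nn_a$, $a=0,1$, and with $t=x_1-x$ at the second pole. It requires two points $(x_a,w_a)$ with $x_0<x_1$ and the same constants $c_i$, at which
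\begin{equation}\label{poles}
Y_\alpha>0,\qquad H=0,\qquad H_x+H_w=(-1)^a\frac{2|x_a|}{nn_a},\qquad H_w=-r_a(H_x+H_w),
\end{equation}
with $r_a\in\mathbb Z_{\geq0}$. These express the regularity and charge conservation conditions used in \cite{Suh,AGPRR}. Flux quantisation restricts the pole data further, but plays no role in solving the ODE. Let $u_a=w_a-x_a$. We prove the following.

\medskip\noindent{\it Given pole data obeying \eqref{poles}, a solution with $\varphi\not\equiv0$ that joins the two poles, and is regular at both, exists if and only if $u_1>u_0$. It is then unique, it is in the anti-twist class ($x_0<0<x_1$), and it has $r_0=0$.}
\medskip

Necessity follows from $u'=\sigma>0$, and uniqueness from \eqref{comp}. Now assume $u_1>u_0$.

Apply \eqref{dH} at the second pole, with $\tilde\delta_\alpha=x_1/Y_\alpha$. The condition $H_x+H_w<0$ forces $x_1>0$ and $\sum_\alpha\tilde\delta_\alpha<2$, while $H_w\geq0$ gives $\tilde\delta_0\leq\sum_i\tilde\delta_i$. So $\tilde\delta_0<1$ and $u_1=x_1(1-1/\tilde\delta_0)<0$. Then $u_0<0$. Since $\ve=+1$ would imply $u_0>0$, as in section \ref{sec:nec}, the first pole has $\ve=-1$, and hence $x_0<0$ and $r_0=0$.

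On the line $u=u_1$ we have $H=(x-u_1)p(x+u_1)-x^2$, a monic quartic in $x$. For $x\geq0$ all $Y_\alpha$ are positive on this line, because $w_0<u_0<u_1<0$. The quartic is thus positive at $x=0$, and it is negative at $x=u_1$, so it has two negative roots. It decreases through zero at $x_1$, so its fourth root exceeds $x_1$. The line therefore lies in $\mathcal D$ for $0\leq x<x_1$. Using the STU line for $x\leq0$, as in section \ref{sec:mabjm}, we conclude that $H(x,w_*(x))>0$ on $(x_0,x_1)$.

Let $\mathcal S$ be the set of $b>0$ for which $\sigma>\frac12$ or $u>u_1$ at some point of $(x_0,x_1)$. It is open and contains all $b>\frac12$. For small $b$ the solution undershoots immediately, so $\sigma\le b$ and $u\le u_0+b(x_1-x_0)<u_1$. Hence $b_*=\inf\mathcal S$ is positive and is not in $\mathcal S$.

Suppose that the solution $b_*$ ended at some $x_2<x_1$. By \eqref{end} it would have $v<0$ and $\sigma\to0$ there. Since $P$ increases along it, $x_2>0$. Also $u(x_2)<u_1$, because $H>0$ on the line $u=u_1$. At a point just before $x_2$ we would then have $v<0$ and $u+(x_1-x)\sigma<u_1$. These inequalities would hold for all nearby $b$. Such $b$ lie in $\mathcal U$, and their $\sigma$ decreases beyond that point, so none of them is in $\mathcal S$. This contradicts the definition of $b_*$.

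The solution $b_*$ therefore reaches $x_1$, with $w(x_1)\leq w_1$ and $H\geq0$. Now $w_1\leq w_*(x_1)$, so $H(x_1,w)<0$ for $w<w_1$. Hence $w(x_1)=w_1$.

Finally we check regularity at $x_1$. If $r_1=0$, then $v(x_1)=0$, so the solution never undershoots and $\sigma$ increases to a positive limit. If $r_1\geq1$, then $v(x_1)<0$ and $\sigma\to0$. In this case $H=|H_x+H_w|\,t\,(1+o(1))$ and $d\log T/dt=(r_1+o(1))/t$, so $\sigma=O(t^{1/2})$. The $o(1)$ terms are then $O(t^{1/2})$, and $\sigma/t^{r_1}$ has a positive limit. In both cases the argument of appendix \ref{app:core}, with $t=x_1-x$, shows that the solution is analytic in $t$, and so smooth on the covering space of the pole.

\begin{thebibliography}{99}

\bibitem{ABJM} O.~Aharony, O.~Bergman, D.~L.~Jafferis and J.~Maldacena, ``$\mathcal N=6$ superconformal Chern-Simons-matter theories, M2-branes and their gravity duals,'' arXiv:0806.1218.

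\bibitem{CPW} R.~Corrado, K.~Pilch and N.~P.~Warner, ``An $\mathcal N=2$ supersymmetric membrane flow,'' arXiv:hep-th/0107220.

\bibitem{BKKS} M.~Benna, I.~Klebanov, T.~Klose and M.~Smedb\"ack, ``Superconformal Chern-Simons theories and $AdS_4/CFT_3$ correspondence,'' arXiv:0806.1519.

\bibitem{AGJRR} I.~Arav, J.~P.~Gauntlett, Y.~Jiao, M.~M.~Roberts and C.~Rosen, ``Superconformal monodromy defects in ABJM and mABJM theory,'' arXiv:2408.11088.

\bibitem{LS} I.~Arav, J.~P.~Gauntlett, Y.~Jiao, M.~M.~Roberts and C.~Rosen, ``Superconformal monodromy defects in $\mathcal N=4$ SYM and LS theory,'' arXiv:2405.06014.

\bibitem{BGJLS} P.~Benetti Genolini, J.~P.~Gauntlett, Y.~Jiao, A.~L\"uscher and J.~Sparks, ``Equivariant localization for $D=4$ gauged supergravity,'' arXiv:2412.07828.

\bibitem{CLRR} A.~Conti, Y.~Lozano, F.~Rogdakis and C.~Rosen, ``Defect entanglement entropy for superconformal monodromy defects,'' arXiv:2511.22695.

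\bibitem{Roberts} M.~M.~Roberts, ``Circulating currents around orbifolded defects,'' arXiv:2611.31391.

\bibitem{Suh} M.~Suh, ``Spindle black holes and mass-deformed ABJM,'' arXiv:2211.11782.

\bibitem{AGPRR} I.~Arav, J.~P.~Gauntlett, J.~Park, M.~M.~Roberts and C.~Rosen, ``Spindle solutions with hyperscalars in $D=4$ gauged supergravity,'' arXiv:2605.04140.

\bibitem{AGRR2} I.~Arav, J.~P.~Gauntlett, M.~M.~Roberts and C.~Rosen, ``Spindle solutions, hyperscalars and smooth uplifts,'' arXiv:2511.01964.

\bibitem{BMP} N.~Bobev, V.~S.~Min and K.~Pilch, ``Mass-deformed ABJM and black holes in $AdS_4$,'' arXiv:1801.03135.

\bibitem{FGS} P.~Ferrero, J.~P.~Gauntlett and J.~Sparks, ``Supersymmetric spindles,'' arXiv:2112.01543.

\bibitem{Coleman} S.~Coleman, ``Fate of the false vacuum: semiclassical theory,'' Phys.\ Rev.\ D {\bf 15} (1977) 2929.

\end{thebibliography}

\end{document}
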